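\documentclass[10pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tX}{\tilde{X}}
\newcommand{\Om}{\underline{\Omega}}
\newcommand{\tIH}{\widetilde{IH}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\codim}{codim}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
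\newtheorem{rmk}[subsection]{Remark}
\newtheorem{ex}[subsection]{Example}

\begin{document}

\title{Differential forms beyond pre-$k$-rational singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hiatt showed that on a normal variety with pre-$k$-rational singularities, every Du Bois complex $\Om^p_X$ has depth at least $k+2$ along the singular locus, provided this locus has codimension at least $k+2$. We compute the minimum over $p$ of this depth for every equidimensional quasi-projective variety, and we replace pre-$k$-rationality by a necessary and sufficient condition. For local complete intersections, that condition is $k$-rationality. The proof gives an extension theorem in cohomological degrees up to $k$, which holds with logarithmic poles for pre-$k$-Du Bois singularities. We also obtain a sharp range of bidegrees in which cohomology and intersection cohomology agree.
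\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a reduced quasi-projective complex variety of pure dimension $n\geq 1$, with singular locus $S$. The Du Bois complex $\Om^p_X$ and the intersection Du Bois complex $I\Om^p_X:=Gr^F_{-p}DR(IC^H_X)[p-n]$ are related by natural maps
$$\Om^p_X\xrightarrow{\ \phi_p\ } I\Om^p_X\longrightarrow \D(\Om^{n-p}_X)[-n],$$
where $\D$ denotes Grothendieck duality. We use the following conditions from \cite{SVV}, \cite{PP}, \cite{DOR} and \cite{Bu2}.

\begin{defn}
Let $k\geq 0$.
\begin{enumerate}
\item $X$ has \emph{pre-$k$-Du Bois} singularities if $\cH^q(\Om^p_X)=0$ for $q>0$ and $p\leq k$.
\item $X$ has \emph{pre-$k$-rational} singularities if $\cH^q(\D(\Om^{n-p}_X)[-n])=0$ for $q>0$ and $p\leq k$.
\item $X$ satisfies $D_k$ if $\phi_p$ is a quasi-isomorphism for $p\leq k$.
\item $X$ satisfies $E_k$ if, for every $p$, the map $\cH^q(\phi_p)$ is bijective for $q\leq k$ and injective for $q=k+1$.
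\end{enumerate}
\end{defn}

A normal variety with pre-$k$-rational singularities is pre-$k$-Du Bois \cite[Thm. B]{SVV} and satisfies $D_k$ \cite[Prop. 9.4]{PSV}. For such a variety, Hiatt \cite[Thms. 0.3--0.5]{Hi} proved the following statements, which extend the case $k=0$ treated in \cite{AH}.
\begin{enumerate}
\item[(H1)] The map $Gr^p_FH^{p+q}_c(X,\C)\to Gr^p_FIH^{p+q}_c(X,\C)$ is bijective if $p\leq k$ or $q\leq k$.
\item[(H2)] If $n\geq k+2$, then every $\Om^p_X$ has depth at least $k+2$ at every closed point, and $X$ satisfies $E_k$.
\item[(H3)] If $\codim_X(S)\geq k+2$, then $\depth_S(\Om^p_X)\geq k+2$ for every $p$.
\end{enumerate}
Burke has since weakened the hypothesis in (H2). By \cite[Thm. B]{Bu1}, the depth bound holds for $p\leq n-k-2$ as soon as $\depth(\Om^p_X)\geq n-p$ for $p\leq k$, and by \cite{Bu2}, condition $D_k$ implies $E_k$. These are all sufficient conditions. In this paper we determine exactly which varieties satisfy the conclusions of (H2) and (H3). The main result is Theorem \ref{ThmMain}.

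We begin by completing the range in (H1), for cohomology with or without compact supports.

\begin{thm}\label{ThmSquare}
Assume that $X$ satisfies $D_k$, and let $\square=[k+1,n-k-2]^2$. The maps
$$Gr^p_FH^{p+q}_c(X,\C)\to Gr^p_FIH^{p+q}_c(X,\C),\qquad Gr^p_FH^{p+q}(X,\C)\to Gr^p_FIH^{p+q}(X,\C)$$
are surjective if $(p,q)\notin\square$ and injective if $(p,q-1)\notin\square$. In particular, they are bijective if $p\leq k$, $q\leq k$, $p\geq n-k-1$, or $q\geq n-k$.
\end{thm}

No point can be removed from $\square$, even for $k$-rational singularities (Example \ref{ExQuadric}).

For the results on depth, we replace the vanishing of higher cohomology sheaves by a bound on their supports. The empty set has infinite codimension.

\begin{defn}
Let $Z\subseteq X$ be closed, and let $\cF^p$ be either $\Om^p_X$ or $I\Om^p_X$. The family $\cF^\bullet$ is \emph{$k$-small along $Z$} if
$$\codim_X\big(Z\cap\supp\cH^q(\cF^p)\big)\geq q+k+2\quad\text{for $0\leq p\leq k$ and $q\geq 0$.}$$
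\end{defn}

For $q=0$ this says that $\codim_X(Z)\geq k+2$. If $X$ is normal and pre-$k$-rational, the conditions with $q>0$ hold trivially for both families.

We also need two local mixed Hodge structures at a closed point $x$. The first is the stalk $\cH^i_S(\Q_X)_x=H^i(B,B\setminus S;\Q)$, where $B$ is a small conical neighborhood of $x$. The second is the reduced local intersection cohomology $\tIH{}^i_x$, which is $IH^i(B,\Q)$ for $i>0$ and $IH^0(B,\Q)/\Q$ for $i=0$.

\begin{thm}\label{ThmMain}
For every $X$ and every $k\geq 0$, the following are equivalent.
\begin{enumerate}
\item $\depth_S(\Om^p_X)\geq k+2$ for all $p$.
\item $F^{i-k}\tIH{}^i_x=0$ for all $i$ and $x$, and $I\Om^\bullet_X$ is $k$-small along $S$.
\item $F^{i-k-1}\cH^i_S(\C_X)_x=0$ for all $i$ and $x$, and $\Om^\bullet_X$ is $k$-small along $S$.
\end{enumerate}
They imply $E_k$. Moreover,
$$\min_p\depth_S(\Om^p_X)=\min\{\lambda(X),\sigma(X)\},$$
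where
\begin{align*}
\lambda(X)&=\min\{i-p\mid Gr^p_F\cH^i_S(\C_X)_x\neq 0\text{ for some }x\},\\
\sigma(X)&=\min_{p,q}\big\{\codim_X\big(S\cap\supp\cH^q(\Om^p_X)\big)-q\big\}.
\end{align*}
\end{thm}

Statement (H3) is a special case of $(2)\Rightarrow(1)$. For a pre-$k$-Du Bois variety with $\codim_X(S)\geq k+2$, part (3) shows that the depth bound depends only on Hodge numbers of local singular cohomology. The corresponding result at closed points is the following.

\begin{thm}\label{ThmClosed}
The two conclusions of {\rm (H2)} both hold if and only if $F^{i-k}\tIH{}^i_x=0$ for all $i$ and $x$, and
$$\cH^q(I\Om^p_X)=0\quad\text{for $p\leq k$ and $q\geq n-k-1$.}$$
\end{thm}

Let $j:U=X\setminus S\hookrightarrow X$. The conclusion of (H3) says that $\cH^q(\Om^p_X)\to R^qj_*\Omega^p_U$ is bijective for $q\leq k$ and injective for $q=k+1$. If logarithmic poles are allowed, no rationality assumption is needed. Let $f:\tX\to X$ be a projective resolution which is an isomorphism over $U$, such that $E=f^{-1}(S)_{\rm red}$ is a simple normal crossing divisor.

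\begin{thm}\label{ThmLog}
The family $\Om^\bullet_X$ is $k$-small along $S$ if and only if, for every $p$, the map
$$R^qf_*\Omega^p_{\tX}(\log E)\to R^qj_*\Omega^p_U$$
is bijective for $q\leq k$ and injective for $q=k+1$. This holds in particular if $X$ has pre-$k$-Du Bois singularities and $\codim_X(S)\geq k+2$.
\end{thm}

For $k=0$, logarithmic extension on normal Du Bois varieties is due to Park \cite{Pa} and Tighe \cite{Ti}, and criteria of this type for $k=0$ appear in \cite{KS} and \cite{Pa}.

The proofs rest on two general results. Theorem \ref{ThmSplit} splits the depth of the graded de Rham complexes of any complex of mixed Hodge modules into a topological part and a logarithmic part. Theorem \ref{ThmWindow} extends to all cohomological degrees the principle of Kebekus and Schnell \cite{KS} that extension of $p$-forms forces extension of forms of lower degree. In the last section we prove the converse of (H3) for local complete intersections, give examples, and state what remains open.

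\section{Stalks and mixed Hodge structures}

All varieties are reduced and quasi-projective. Statements about a general $M\in D^bMHM(X)$ do not require $X$ to be equidimensional. For such an $M$, set
$$\Omega^p(M):=Gr^F_{-p}DR(M)[p]\in D^b_{coh}(\cO_X),\qquad \cH^{p,q}(M):=\cH^q(\Omega^p(M)).$$
The functors $\Omega^p$ are exact, and $\Omega^p(M)=0$ for $|p|\gg0$. If $g$ is a projective morphism and $\bD$ is the duality functor for mixed Hodge modules, then
\begin{equation}\label{eqFunct}
\Omega^p(g_*M)\simeq \bR g_*\Omega^p(M),\qquad \D(\Omega^p(M))\simeq\Omega^{-p}(\bD M);
\end{equation}
see \cite[2.3.7, \S2.4]{Sa88} or \cite[Prop. 3.1, Lemma 3.2]{Pa}. We write $M\in D^{\leq w}$ if the cohomology modules of $M$ vanish in degrees greater than $w$. The de Rham complex of a single module lies in nonpositive degrees, so
\begin{equation}\label{eqAmp}
M\in D^{\leq w}\quad\Longrightarrow\quad \cH^{p,q}(M)=0\ \text{ for }p+q>w.
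\end{equation}

For a closed point $x$, let $M_x=i_x^*M$, and put
$$\Sigma_x(M):=\{(p,q)\in\Z^2\mid Gr^p_FH^{p+q}(M_x)\neq0\}.$$
There is a stratification of $X$ by smooth connected subvarieties $T$ such that the cohomology modules of each $M|_T$ are given by admissible variations of mixed Hodge structure \cite{Sa90}. We call it \emph{adapted} to $M$. The set $\Sigma_x(M)$ is constant along its strata. For a scheme point $\xi\in X$, let $\dim\xi$ be the dimension of its closure $\bar\xi$, and let $\Sigma_\xi(M)=\Sigma_x(M)$ for a general closed point $x\in\bar\xi$.

\begin{defn}
With intervals taken in $\Z$, we define
$$\Sigma(M):=\bigcup_{\xi\in X}\Big(\Sigma_\xi(M)+[0,\dim\xi]^2\Big),\qquad \ell(M):=\min\{q\mid (p,q)\in\Sigma(M)\text{ for some }p\}.$$
\end{defn}

The set $\Sigma(M)$ is finite, and $\ell(M)\geq k+1$ if and only if $F^{i-k}H^i(M_x)=0$ for all $i$ and $x$. An exact triangle $M'\to M\to M''$ gives $\Sigma(M)\subseteq\Sigma(M')\cup\Sigma(M'')$. For a locally closed embedding $h$, we have $\Sigma(h^*M)\subseteq\Sigma(M)$ and $\Sigma(h_!N)=\Sigma(N)$.

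Filter $M$ by an adapted stratification, then by truncation, then by weight. This exhibits $M$ as a finite iterated extension of objects $P=h_!V[-i]$ such that $\Sigma_\xi(P)\subseteq\Sigma_\xi(M)$ for all $\xi$. Here $h:T\hookrightarrow X$ is a stratum, and $V$ is a polarizable variation of Hodge structure whose local system is placed in degree $0$. In the next two proofs we may therefore assume that $M=h_!V$. We then write
$$s=\dim T,\qquad B_V=\{(a,-a)\mid Gr^a_FV\neq0\},\qquad\text{so that}\quad \Sigma(M)=B_V+[0,s]^2.$$
We also factor $h=g\circ\varepsilon$, where $g:Y\to X$ is projective, $Y$ is smooth and connected, and $\varepsilon:T\hookrightarrow Y$ is the complement of a simple normal crossing divisor $D$.

\begin{lemma}\label{LemBound}
Let $M\in D^bMHM(X)$ and $\xi\in X$.
\begin{enumerate}
\item If $Gr^p_FH^{p+q}_c(X,M)\neq0$, then $(p,q)\in\Sigma(M)$.
\item If $\cH^{p,q}(M)_\xi\neq0$, then $(p,q)$ and $(p,q+\dim\xi)$ lie in $\Sigma(M)$. If, in addition, no element of $\Sigma_\xi(M)$ has second coordinate $q$, then $(p,q+\dim\xi+1)\in\Sigma(M)$.
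\end{enumerate}
\end{lemma}

\begin{proof}
Let $M=h_!V$, and let $\bar V$ be the Deligne extension of $V$ to $Y$ whose residues have eigenvalues in $(0,1]$. By \cite[Prop. 3.11]{Sa90}, $\Omega^p(\varepsilon_!V)$ is represented by a complex whose term in degree $-a$ is
$$\cG_a=\Omega_Y^{p-a}(\log D)\otimes Gr^a_F\bar V.$$
This term vanishes unless $(a,-a)\in B_V$ and $0\leq p-a\leq s$.

In case (2), \eqref{eqFunct} gives $(R^{q+a}g_*\cG_a)_\xi\neq0$ for some $a$. Hence
$$0\leq q+a\leq\dim g^{-1}(\xi)\leq s-\dim\xi.$$
Since $(p,q)=(a,-a)+(p-a,q+a)$, the first assertion follows. If $\xi\in T$, the fiber is a point, so $q=-a$ is a second coordinate in $\Sigma_\xi(M)$. If $\xi\notin T$, the fiber lies in $D$, so $q+a\leq s-1-\dim\xi$. This proves the second assertion.

For (1), take $Y$ to be a projective normal crossing compactification of $T$ instead. Then $Gr^p_FH_c^{p+q}(T,V)=H^q(Y,\Omega^p(\varepsilon_!V))$. If this is nonzero, then $H^{q+a}(Y,\cG_a)\neq0$ for some $a$, and $0\leq q+a\leq s$.
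\end{proof}

\begin{prop}\label{PropSix}
For $M\in D^bMHM(X)$ and any morphism $\pi:X\to X'$,
$$\Sigma(\bD M)=-\Sigma(M),\qquad\Sigma(\pi_!M)\subseteq\Sigma(M),\qquad\Sigma(\pi_*M)\subseteq\Sigma(M).$$
\end{prop}

\begin{proof}
We first treat $\pi_!$, with $M=h_!V$. Let $\xi\in X'$, and let $y\in\bar\xi$ be general. The fiber $T_y$ is empty or has dimension at most $s-\dim\xi$. By base change and Lemma \ref{LemBound}(1) applied to $T_y$,
$$\Sigma_\xi(\pi_!M)\subseteq B_V+[0,s-\dim\xi]^2.$$
This gives the statement for $\pi_!$. The statement for $\pi_*$ will follow from it and from the one for $\bD$.

We prove the latter by induction on $\dim X$. By biduality, it is enough to show that $\Sigma(\bD M)\subseteq-\Sigma(M)$, so we may take $M=h_!V$. Then
$$\bD M=g_!\varepsilon_*V^\vee(s)[2s],\qquad \Sigma(V^\vee(s)[2s])=-\Sigma(V).$$
It therefore suffices to prove $\Sigma(\varepsilon_*V)\subseteq\Sigma(V)$ for every $V$.

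Points of $T$ cause no difficulty. Let $D_1$ be a component of $D$, let $\iota:D_1^\circ\hookrightarrow D_1$ be the complement of the other components, and set $N=(\varepsilon_*V)|_{D_1^\circ}$. The adjunction map $(\varepsilon_*V)|_{D_1}\to\iota_*N$ is an isomorphism. Indeed, this can be checked on the underlying constructible complexes, where it follows from the local product structure of $(Y,D)$. By induction,
$$\Sigma(\iota_*N)=-\Sigma(\iota_!\bD N)=\Sigma(N).$$
For $y\in D_1^\circ$, the cohomology of $N_y$ consists of the kernel, in degree $0$, and the cokernel, in degree $1$, of the monodromy logarithm $\psi_1V\to\psi_1V(-1)$ \cite[2.24]{Sa90}. Here $\psi_1V$ is the unipotent part of the limit mixed Hodge structure, and $Gr^a_F\psi_1V=0$ whenever $Gr^a_FV=0$. Thus $\Sigma_y(N)\subseteq B_V+\{(0,0),(1,0)\}$. As $\dim D_1=s-1$, we obtain $\Sigma(N)\subseteq B_V+[0,s]^2$.
\end{proof}

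\begin{rmk}
These estimates are modeled on Deligne's bounds for Hodge numbers \cite[Thm. 8.2.4]{De} and on the integrality theorems for $\ell$-adic sheaves; see \cite{Zh}. The next lemma is known in closely related forms \cite{DOR}, \cite{Pa}, and we include its short proof.
\end{rmk}

\begin{lemma}\label{LemFirst}
If $\Omega^p(M)=0$ for all $p\leq k$, then $p\geq k+1$ for all $(p,q)\in\Sigma(M)$.
\end{lemma}

\begin{proof}
Let $a$ be the least first coordinate in $\Sigma(M)$. In an adapted stratification, choose a stratum $T$ of maximal dimension on which $a$ is a first coordinate in $\Sigma_x(M)$. After shrinking $X$ around the generic point of $T$, we may assume that $T$ is closed and is the only such stratum. By Lemma \ref{LemBound}(2), the extension by zero of $M|_{X\setminus T}$ is killed by $\Omega^a$. Hence $\Omega^a(M)\simeq\Omega^a(M|_T)$.

Let $V^i$ be the variation on $T$ with fibers $H^i(M_x)$. By minimality of $a$, we have $\Omega^a(V^i)=Gr^a_FV^i[a]$. Therefore $\cH^{a,i-a}(M)\cong Gr^a_FV^i$, which is nonzero for some $i$. So $a\geq k+1$.
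\end{proof}

Now let $X$ have pure dimension $n$. Set $\cI=IC^H_X[-n]$, and define $\cK$ by the exact triangle
\begin{equation}\label{eqK}
\Q^H_X\longrightarrow\cI\longrightarrow\cK\xrightarrow{\ +1\ }.
\end{equation}
Up to shift, this is the object studied in \cite{PP} and \cite{Hi}. We have $\Omega^p(\Q^H_X)\simeq\Om^p_X$ by \cite{Sa00}, and $\Omega^p(\cI)=I\Om^p_X$. Thus $D_k$ says that $\cH^{p,q}(\cK)=0$ whenever $p\leq k$, and $E_k$ says that $\cH^{p,q}(\cK)=0$ whenever $q\leq k$. We use these formulations for $k=-1$ as well. Condition $D_{-1}$ always holds.

By \cite[\S4.5]{Sa90}, $\Q^H_X\in D^{\leq n}$ and its top cohomology module surjects onto $IC^H_X$. Hence $\cK\in D^{\leq n-1}$. Also $H^i(\cK_x)=\tIH{}^i_x$, and this has weights at most $i$ because $\cI$ is pure of weight $0$.

\begin{thm}\label{ThmBox}
If $X$ satisfies $D_k$, where $k\geq-1$, then $\Sigma(\cK)\subseteq[k+1,n-k-2]^2$.
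\end{thm}

\begin{proof}
Let $(p,q)\in\Sigma_\xi(\cK)$, and let $x\in\bar\xi$ be general. Some Hodge type $(p,b)$ occurs in $H^{p+q}(\cK_x)$, and $b\leq q$ by the bound on weights. The conjugate type $(b,p)$ occurs too. Lemma \ref{LemFirst} gives $p\geq k+1$ and $q\geq b\geq k+1$. Since $\cK\in D^{\leq n-1}$, we have $p+q+\dim\xi\leq n-1$. Hence both $p+\dim\xi$ and $q+\dim\xi$ are at most $n-k-2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmSquare}]
Apply Proposition \ref{PropSix} to the map from $X$ to a point. By Theorem \ref{ThmBox}, both $Gr^p_FH_c^{p+q}(X,\cK)$ and $Gr^p_FH^{p+q}(X,\cK)$ vanish for $(p,q)\notin\square$. The long exact sequences of \eqref{eqK} give the result.
\end{proof}

\begin{rmk}\label{RmkE}
Combining weights with Hodge symmetry in this way is an idea from \cite{PP}, \cite{AH} and \cite{Hi}. For projective $X$, and for the bounds on $p$, Theorem \ref{ThmSquare} goes back to \cite{PP} and \cite{DOR}. What it adds to these and to (H1) is the full range of $q$ for noncompact $X$. With Lemma \ref{LemBound}(2), Theorem \ref{ThmBox} also recovers the implication $D_k\Rightarrow E_k$ of \cite{Bu2}, and shows that $E_{-1}$ always holds.
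\end{rmk}

\section{Stalks and differential forms}

For $A\in D^b_{coh}(\cO_X)$ and a closed subset $Z\subseteq X$, we have
$$\depth_Z(A)=\min\{e\mid\cH^e_Z(A)\neq0\}=\min_{\xi\in Z}\depth_\xi(A),$$
where $\depth_\xi(A)$ is the depth of $A_\xi$ over $\cO_{X,\xi}$. Local duality gives
\begin{equation}\label{eqLocDual}
\depth_\xi(A)=-\dim\xi-\max\{e\mid\cH^e(\D A)_\xi\neq0\}.
\end{equation}
We use the conventions $\min\emptyset=+\infty$ and $\max\emptyset=-\infty$. For $M,N\in D^bMHM(X)$, set
$$d_Z(M):=\min_p\depth_Z(\Omega^p(M)),$$
$$t_\xi(N):=\max\{q\mid\cH^{p,q}(N)_\xi\neq0\text{ for some }p\},\qquad r_Z(N):=\max_{\xi\in Z}\big(t_\xi(N)+\dim\xi\big).$$
By \eqref{eqFunct} and \eqref{eqLocDual}, $d_Z(M)=-r_Z(\bD M)$.

As in \cite{KS} and \cite{Hi}, we reduce to closed points by taking hyperplane sections. Let $\xi\in X$ have positive dimension, let $H$ be a general hyperplane section, and let $\eta$ be a generic point of $\bar\xi\cap H$. Then $\dim\eta=\dim\xi-1$. Write $N_H=i_H^*N$. Given finitely many closed subsets of $X$ in advance, we may assume that $\eta$ and $\xi$ lie in the same ones. In particular, $\Sigma_\eta(N_H)=\Sigma_\xi(N)$.

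\begin{lemma}\label{LemSlice}
In this situation the following hold.
\begin{enumerate}
\item If $\cH^{p,q}(N)_\xi\neq0$, then $\cH^{p,q}(N_H)_\eta\neq0$ or $\cH^{p-1,q}(N_H)_\eta\neq0$.
\item If $\cH^{p,q}(N_H)_\eta\neq0$, then $\cH^{p-r,q+r}(N)_\xi\neq0$ for some $r\geq0$.
\item $t_\eta(N_H)=t_\xi(N)$. If $N\in D^{\leq w}$, then $N_H\in D^{\leq w-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Represent $N$ by a bounded complex of mixed Hodge modules on a smooth ambient variety. A general hyperplane is noncharacteristic for all its terms, so $N_H[-1]$ is obtained by termwise restriction of filtered $\mathcal D$-modules \cite[Lemma 2.25]{Sa90}. This proves the last assertion. The conormal sequence then gives an exact triangle
$$\Omega^{p-1}(N_H)(-H)\longrightarrow\Omega^p(N)\otimes^L\cO_H\longrightarrow\Omega^p(N_H)\xrightarrow{\ +1\ };$$
compare \cite[Prop. 4.18]{KS}. As $H$ contains no associated point of any $\cH^{p,q}(N)$, we obtain exact sequences
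$$\cH^{p-1,q}(N_H)(-H)\to\cH^{p,q}(N)|_H\to\cH^{p,q}(N_H)\to\cH^{p-1,q+1}(N_H)(-H).$$
By Nakayama's lemma and the choice of $H$, the second sheaf is nonzero at $\eta$ exactly when $\cH^{p,q}(N)_\xi\neq0$. This gives (1). For (2), take the largest $r\geq0$ with $\cH^{p-r,q+r}(N_H)_\eta\neq0$. The equality in (3) follows from (1) and (2).
\end{proof}

At a closed point we compare the graded de Rham complex with the stalk. Part (1) below is a version of Steenbrink's surjectivity argument \cite[Lemma 2.14]{St83}. Part (2) follows \cite[Lemma 6.8]{KS} and \cite[Lemma 2.1]{Hi}.

\begin{lemma}\label{LemPoint}
Let $N\in D^bMHM(X)$, and let $x\in X$ be a closed point.
\begin{enumerate}
\item If $\cH^{p-r,q+r}(N)_x=0$ for all $r\geq1$, then the map $\cH^{p,q}(N)_x\to Gr^p_FH^{p+q}(N_x)$ induced by $N\to i_{x*}N_x$ is surjective. In particular, this holds for $q\geq t_x(N)$.
\item If $N\in D^{\leq p+q}$, $H^{p+q}(N_x)=0$, and $\cH^{p-1-r,q+r}(N)_x=0$ for all $r\geq0$, then $\cH^{p,q}(N)_x=0$.
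\end{enumerate}
\end{lemma}

\begin{proof}
Both statements can be checked in the analytic topology, where $DR(N)_x$ computes the complex cohomology of $N_x$. Let $C^p$ be the stalk at $x$ of $DR(N)/F_{-p-1}DR(N)$, and put $i=p+q$. There is an exact sequence
$$H^{i-1}(C^{p-1})\to\cH^{p,q}(N)_x\to H^i(C^p)\to H^i(C^{p-1}).$$
Since $F$ is exhaustive, $H^e(C^{p-1})=0$ whenever $\cH^{a,e-a}(N)_x=0$ for all $a\leq p-1$.

In case (1), the last term of the sequence vanishes. The surjection $H^i(N_x)_\C\to H^i(N_x)_\C/F^{p+1}$ factors through $H^i(C^p)$, because $N\to i_{x*}N_x$ induces a morphism of filtered de Rham complexes and the filtration on $N_x$ is strict. Hence $\cH^{p,q}(N)_x$ maps onto $H^i(N_x)_\C/F^{p+1}$. This map factors through the subspace $Gr^p_FH^i(N_x)$, which proves (1).

In case (2), the first term vanishes. Since $N\in D^{\leq i}$, the complex $F_{-p-1}DR(N)$ has no cohomology in degree $i+1$. So $H^i(C^p)$ is a quotient of $H^i(N_x)_\C=0$.
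\end{proof}

The triangle $i_*i^!M\to M\to j_*j^*M$ gives a lower bound for $d_Z(M)$. The next theorem shows that this bound is always attained.

\begin{thm}\label{ThmSplit}
Let $i:Z\hookrightarrow X$ be a closed embedding with open complement $j$. For every $M\in D^bMHM(X)$,
$$d_Z(M)=\min\{\ell(i^!M),\ d_Z(j_*j^*M)\}.$$
\end{thm}

\begin{proof}
Let $N=\bD M$, and set
$$m=\max\{q+\dim\xi\mid\xi\in Z,\ (p,q)\in\Sigma_\xi(N)\}.$$
This is the largest second coordinate in $\Sigma(i^*N)$, so $m=-\ell(i^!M)$ by Proposition \ref{PropSix}. We must show that
$$r_Z(N)=\max\{m,\ r_Z(j_!j^*N)\}.$$
Lemma \ref{LemBound}(2) gives $r_Z(i_*i^*N)\leq m$. The inequality $\leq$ therefore follows from the triangle $j_!j^*N\to N\to i_*i^*N$. For the opposite inequality it suffices to prove, for all $\xi\in Z$, that
\begin{gather}
q\leq t_\xi(N)\quad\text{whenever }(p,q)\in\Sigma_\xi(N),\label{eqA}\\
t_\xi(j_!j^*N)\leq\max\{t_\xi(N),\ m-\dim\xi\}.\label{eqB}
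\end{gather}
Indeed, \eqref{eqA} gives $m\leq r_Z(N)$, and then \eqref{eqB} gives $r_Z(j_!j^*N)\leq r_Z(N)$.

Suppose that $\dim\xi>0$, and replace $(X,Z,N,\xi)$ by $(H,Z\cap H,N_H,\eta)$. Extension by zero commutes with restriction to $H$. So by Lemma \ref{LemSlice}, the numbers $t_\xi(N)$ and $t_\xi(j_!j^*N)$ do not change, and neither does the set $\Sigma_\xi(N)$. The number $m$ drops by at least one, because $H$ contains no generic point of a stratum of a fixed stratification adapted to $i^*N$. Hence $m-\dim\xi$ does not increase. By induction, we may assume that $\xi=x$ is a closed point.

Now \eqref{eqA} is immediate from Lemma \ref{LemPoint}(1). Let $u:X\setminus\{x\}\hookrightarrow X$. The same lemma, applied to the long exact sequence of $u_!u^*N\to N\to i_{x*}N_x$, gives
$$t_x(u_!u^*N)\leq t_x(N).$$
Finally, consider the exact triangle
$$j_!j^*N\longrightarrow u_!u^*N\longrightarrow N'\xrightarrow{\ +1\ },\qquad N'=u_!u^*i_*i^*N.$$
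We have $N'_x=0$ and $\Sigma(N')\subseteq\Sigma(i^*N)$. The second assertion of Lemma \ref{LemBound}(2) gives $t_x(N')\leq m-1$. Thus
$$t_x(j_!j^*N)\leq\max\{t_x(u_!u^*N),\ t_x(N')+1\}\leq\max\{t_x(N),\ m\},$$
which is \eqref{eqB}.
\end{proof}

From now on, $X$ has pure dimension $n\geq 1$, except in Proposition \ref{PropProp}.

\begin{cor}\label{CorE}
$X$ satisfies $E_k$ if and only if $F^{i-k}\tIH{}^i_x=0$ for all $i$ and $x$. In this case, both maps in Theorem \ref{ThmSquare} are bijective for $q\leq k$ and injective for $q=k+1$.
\end{cor}

\begin{proof}
For $Z=X$ and $M=\cK$, Theorem \ref{ThmSplit} says that $\ell(\cK)$ is the least $q$ for which some $\cH^{p,q}(\cK)$ is nonzero. This is the first statement. The second follows from Proposition \ref{PropSix}.
\end{proof}

\begin{rmk}
Burke \cite{Bu2} studies condition $E_k$ and the behavior of graded de Rham complexes under restriction to closed subvarieties. Corollary \ref{CorE} is close to that work, and we claim no priority for it.
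\end{rmk}

We next show that nonvanishing of $\cH^{p,q}$ propagates to smaller values of $p$.

\begin{prop}\label{PropProp}
Let $N\in D^{\leq w}$, let $\xi\in X$, and put $c=w-\dim\xi$. Assume that $H^c(N_x)=0$ for general $x\in\bar\xi$. If $p+q\geq c$ and $\cH^{p,q}(N)_\xi\neq0$, then
$$\cH^{p-1-r,q+r}(N)_\xi\neq0\quad\text{for some }r\geq0.$$
\end{prop}

\begin{proof}
We use induction on $\dim\xi$. If $\xi$ is closed, then $p+q=w$ by \eqref{eqAmp}, and Lemma \ref{LemPoint}(2) applies. Otherwise, $(N_H,\eta)$ satisfies the assumptions with $w-1$ in place of $w$ and with the same $c$. By Lemma \ref{LemSlice}(1), either $\cH^{p-1,q}(N_H)_\eta\neq0$ or $\cH^{p,q}(N_H)_\eta\neq0$. In the second case we apply the induction hypothesis. In both cases, $\cH^{p-1-r,q+r}(N_H)_\eta\neq0$ for some $r\geq0$. Now use Lemma \ref{LemSlice}(2).
\end{proof}

Let $j:U\hookrightarrow X$, $f$ and $E$ be as in the introduction. By \cite[Prop. 3.11]{Sa90} and \eqref{eqFunct},
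$$\Omega^p(j_*\Q^H_U)\simeq\bR f_*\Omega^p_{\tX}(\log E),\qquad\Omega^p(j_!\Q^H_U)\simeq\bR f_*\big(\Omega^p_{\tX}(\log E)(-E)\big).$$
We treat the following two cases together:
\begin{enumerate}
\item[(a)] $\cF^p=I\Om^p_X$, $N=\cI$, and $\xi\in X$ is a point of codimension $c\geq1$;
\item[(b)] $\cF^p=\bR f_*\Omega^p_{\tX}(\log E)$, $N=j_!\Q^H_U$, and $\xi\in S$ is a point of codimension $c$ in $X$.
\end{enumerate}
In both cases $\D(\cF^{n-p})\simeq\Omega^p(N)[n]$, so \eqref{eqLocDual} becomes
\begin{equation}\label{eqDepthF}
\depth_\xi(\cF^{n-p})=c-\max\{q\mid\cH^{p,q}(N)_\xi\neq0\}.
\end{equation}
The fiber of $f$ over $\xi$ has dimension at most $c-1$, and $I\Om^p_X$ is a direct summand of $\bR f_*\Omega^p_{\tX}$ by the decomposition theorem. Hence, in both cases,
\begin{equation}\label{eqTop}
\cH^{p,q}(N)_\xi=0\quad\text{for }q\geq c.
\end{equation}

\begin{thm}\label{ThmWindow}
In case {\rm (a)} or {\rm (b)}, let $k\geq0$ and $b\leq n$. If $\depth_\xi(\cF^p)\geq k+2$ for $b-k\leq p\leq b$, then $\depth_\xi(\cF^p)\geq k+2$ for all $p\leq b$.
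\end{thm}

\begin{proof}
We have $N\in D^{\leq n}$. Also $H^c(N_x)=0$ for general $x\in\bar\xi$: in case (a) this is the support condition for the intersection complex, and in case (b) we have $N_x=0$. So Proposition \ref{PropProp} applies with $w=n$.

Put $a=n-b\geq0$. By \eqref{eqDepthF}, the hypothesis says that $\cH^{p,q}(N)_\xi=0$ for $q\geq c-k-1$ and $a\leq p\leq a+k$, and we must prove this for all $p\geq a$. If it fails, choose a counterexample $(p,q)$ with $p\geq a$ minimal. Then $p\geq a+k+1$, so $p+q\geq c$. By Proposition \ref{PropProp}, $\cH^{p-1-r,q+r}(N)_\xi\neq0$ for some $r\geq0$. By \eqref{eqTop}, $q+r\leq c-1$, and hence $r\leq k$. Thus $a\leq p-1-r<p$, which contradicts the minimality of $p$.
\end{proof}

\begin{rmk}
For $k=0$, this is a form of the extension theorems \cite[Thms. 1.4, 1.5]{KS}. Hiatt \cite[Prop. 2.2, Thm. 2.8]{Hi} treats case (a) with $b=n$, under the stronger assumption that $I\Om^p_X$ is a sheaf for $p\leq k$.
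\end{rmk}

\begin{thm}\label{ThmIC}
Let $Z\subset X$ be closed and nowhere dense, and assume that $X\setminus Z$ satisfies $E_k$. Then $\depth_Z(\Om^p_X)\geq k+2$ for all $p$ if and only if $X$ satisfies $E_k$ and $I\Om^\bullet_X$ is $k$-small along $Z$.
\end{thm}

\begin{proof}
By \eqref{eqDepthF}, $I\Om^\bullet_X$ is $k$-small along $Z$ if and only if $\depth_Z(I\Om^p_X)\geq k+2$ for $n-k\leq p\leq n$. By Theorem \ref{ThmWindow}, this is equivalent to $d_Z(\cI)\geq k+2$. The triangle \eqref{eqK} gives exact sequences
\begin{equation}\label{eqLES}
\cH^e_Z(I\Om^p_X)\to\cH^e_Z(\Omega^p(\cK))\to\cH^{e+1}_Z(\Om^p_X)\to\cH^{e+1}_Z(I\Om^p_X).
\end{equation}
If $E_k$ holds and $d_Z(\cI)\geq k+2$, the second and fourth terms vanish for $e\leq k$. Hence $d_Z(\Q^H_X)\geq k+2$.

Conversely, suppose that $d_Z(\Q^H_X)\geq k+2$. We show by induction on $e$, for $-1\leq e\leq k$, that $X$ satisfies $E_e$ and $d_Z(\cI)\geq e+2$. For $e=-1$, this follows from Remark \ref{RmkE}, \eqref{eqDepthF} and \eqref{eqTop}.

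Let $0\leq e\leq k$, and assume the claim for $e-1$. The complex $\Omega^p(\cK)$ has no cohomology in degrees less than $e$, and $\cH^{p,e}(\cK)$ is supported on $Z$. Therefore
$$\cH^{p,e}(\cK)=\cH^e_Z(\Omega^p(\cK)).$$
This sheaf vanishes, because the first and third terms of \eqref{eqLES} do. So $E_e$ holds. Since $\cK\in D^{\leq n-1}$, it follows from $E_e$ and \eqref{eqAmp} that $\Omega^p(\cK)=0$ for $p\geq n-e-1$. In particular, for $n-e\leq p\leq n$, the complex $I\Om^p_X\simeq\Om^p_X$ has depth at least $e+2$ along $Z$. Theorem \ref{ThmWindow} now gives $d_Z(\cI)\geq e+2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmClosed}]
By Corollary \ref{CorE}, both sides of the equivalence include $E_k$. Given $E_k$, apply Theorem \ref{ThmIC} with $Z=\{x\}$ for every closed point $x$.
\end{proof}

\begin{lemma}\label{LemLog}
For $0\leq p\leq n$,
$$\depth_S\big(\bR f_*\Omega^{n-p}_{\tX}(\log E)\big)=\min_q\big\{\codim_X\big(S\cap\supp\cH^q(\Om^p_X)\big)-q\big\}.$$
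\end{lemma}

\begin{proof}
We may assume that $S\neq\emptyset$. By \eqref{eqDepthF}, the two sides are equal to
$$n-\max\{q+\dim\xi\mid\xi\in S,\ \cH^{p,q}(N)_\xi\neq0\}$$
for $N=j_!\Q^H_U$ and $N=\Q^H_X$, respectively. Both maxima are at least $\dim S$, since $\cH^{p,0}(N)$ has support $X$. It is therefore enough to show that
$$\cH^{p,q}(j_!\Q^H_U)_\xi\cong\cH^q(\Om^p_X)_\xi\quad\text{if $\xi\in S$ and $q+\dim\xi>\dim S$.}$$
Note that such a $q$ is positive. We use the exact triangle \cite[\S3]{St85}
$$\Omega^p(j_!\Q^H_U)\longrightarrow\Om^p_X\longrightarrow\Om^p_S\xrightarrow{\ +1\ }.$$
We have $\Sigma_\xi(\Q^H_S)=\{(0,0)\}$ and $\Sigma(\Q^H_S)=[0,\dim S]^2$. By Lemma \ref{LemBound}(2), $\cH^e(\Om^p_S)_\xi=0$ if $e\geq1$ and $e+\dim\xi\geq\dim S$. This applies to $e=q$, and also to $e=q-1$ if $q\geq2$. If $q=1$, then $\xi$ is a generic point of $S$. In that case $\cH^0(\Om^p_X)_\xi\to\cH^0(\Om^p_S)_\xi=\Omega^p_{S,\xi}$ is surjective, since restriction of K\"ahler differentials is. In either case the long exact sequence gives the isomorphism.
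\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmLog}]
The condition on the maps says that $d_S(j_*\Q^H_U)\geq k+2$. By Theorem \ref{ThmWindow}(b), this holds if and only if $\bR f_*\Omega^{n-p}_{\tX}(\log E)$ has depth at least $k+2$ along $S$ for $0\leq p\leq k$. By Lemma \ref{LemLog}, this means that $\Om^\bullet_X$ is $k$-small along $S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
Theorem \ref{ThmIC} with $Z=S$, together with Corollary \ref{CorE}, shows that (1) and (2) are equivalent and imply $E_k$. Let $i:S\hookrightarrow X$. By definition, $\ell(i^!\Q^H_X)=\lambda(X)$, so Theorem \ref{ThmSplit} gives
$$\min_p\depth_S(\Om^p_X)=\min\{\lambda(X),\ d_S(j_*\Q^H_U)\}.$$
By Lemma \ref{LemLog}, $d_S(j_*\Q^H_U)=\sigma(X)$. This proves the formula. The first condition in (3) says that $\lambda(X)\geq k+2$. By Theorem \ref{ThmLog}, the second says that $d_S(j_*\Q^H_U)\geq k+2$. Hence (1) and (3) are equivalent.
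\end{proof}

\begin{cor}
If $X$ is projective and pre-$k$-Du Bois, and $\codim_X(S)\geq k+2$, then
$$H^q(U,\Omega^p_U)\cong Gr^p_FH^{p+q}(U,\C)\quad\text{for all $p$ and all $q\leq k$.}$$
\end{cor}

\begin{proof}
By Theorem \ref{ThmLog}, the cone of $\bR f_*\Omega^p_{\tX}(\log E)\to\bR j_*\Omega^p_U$ has no cohomology sheaves in degrees at most $k$. So for $q\leq k$ the left side is $H^q(\tX,\Omega^p_{\tX}(\log E))$, which is the right side by Deligne's degeneration theorem.
\end{proof}

\section{On the sharpness of the bounds}

A local complete intersection is \emph{$k$-rational} when the natural map $\Omega^p_X\to\D(\Om^{n-p}_X)[-n]$ is a quasi-isomorphism for $p\leq k$. By \cite{SVV}, this is equivalent to being normal and pre-$k$-rational with $\codim_X(S)\geq2k+2$. For these varieties, (H3) has a converse, in the spirit of Kempf's criterion for rational singularities.

\begin{thm}\label{ThmLci}
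A local complete intersection $X$ is $k$-rational if and only if $\depth_S(\Om^p_X)\geq k+2$ for all $p$. In particular, if $X$ is $k$-rational but not $(k+1)$-rational, then $\min_p\depth_S(\Om^p_X)=k+2$.
\end{thm}

\begin{proof}
One direction is (H3). Conversely, assume the depth bound. Then $\codim_X(S)\geq k+2$ by Theorem \ref{ThmMain}. Fix $p\leq k$, and let $\cG=\D(\Omega^p_X)[-n]$. By duality, it suffices to show that the cone $C$ of $\Om^{n-p}_X\to\cG$ is zero.

Since $p\leq\codim_X(S)$, the sheaf $\Omega^p_X$ has depth at least $n-p$ at every closed point \cite[Lemma 1.8]{Gr}. So $\cG$ has cohomology only in degrees at most $p$. By \eqref{eqAmp}, the same holds for $\Om^{n-p}_X$, and hence for $C$. On the other hand, \eqref{eqLocDual} gives $\depth_S(\cG)\geq\codim_X(S)\geq k+2$, so $\depth_S(C)\geq k+1$. As $C$ is supported on $S$, it has cohomology only in degrees at least $k+1>p$. Thus $C=0$.
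\end{proof}

At a closed point, we can also compute the first local cohomology group that (H2) leaves undetermined.

\begin{prop}\label{PropNext}
If $X$ satisfies $E_k$ and $x\in X$ is a closed point, then
$$H^q_x(\Om^p_X)\cong Gr^p_FH^{p+q}_x(X,\C)\quad\text{for $q\leq k+2$ and $p+q<n$.}$$
\end{prop}

\begin{proof}
Let $u:X\setminus\{x\}\hookrightarrow X$. By Corollary \ref{CorE} and Proposition \ref{PropSix}, all second coordinates in $\Sigma(\bD\cK)$ are at most $-k-1$. Lemma \ref{LemBound}(2) gives $t_x(u_!u^*\bD\cK)\leq-k-2$, that is, $\depth_x\Omega^p(u_*u^*\cK)\geq k+2$. Since $u_!u^*\bD\cI\in D^{\leq-n}$, we obtain $\depth_x\Omega^p(u_*u^*\cI)\geq n-p$ from \eqref{eqAmp} and \eqref{eqLocDual}. By \eqref{eqK},
$$\depth_x\Omega^p(u_*u^*\Q^H_X)\geq\min\{k+3,\ n-p\}.$$
Now apply $\Omega^p$ and local cohomology at $x$ to the triangle $i_{x*}i_x^!\Q^H_X\to\Q^H_X\to u_*u^*\Q^H_X$.
\end{proof}

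\begin{ex}\label{ExQuadric}
Let $Q\subset\mathbb A^{2k+4}$ be the cone over a smooth quadric of dimension $2k+2$, with vertex $x$. Its minimal exponent is $k+2$, so it is $k$-rational \cite{MP}. The object $\cK$ for $Q$ is the primitive middle cohomology of the quadric, namely $\Q(-k-1)[-2k-2]$, supported at $x$. Let $A$ be an abelian variety of dimension $n-2k-3\geq0$, and let $X=Q\times A$.

The map $H^*(Q)\to IH^*(Q)$ has cokernel $\Q(-k-1)$ in degree $2k+2$. Since $IH_c^{2k+2}(Q)=0$, the map $H_c^*(Q)\to IH_c^*(Q)$ has kernel $\Q(-k-1)$ in degree $2k+3$. By the K\"unneth formula, for every $(p,q)\in\square$, the second map of Theorem \ref{ThmSquare} is not surjective in bidegree $(p,q)$, and the first is not injective in bidegree $(p,q+1)$.

Next, $\depth_x(I\Om^{k+1}_Q)\geq k+2$ by \eqref{eqAmp} and \eqref{eqDepthF}. So \eqref{eqLES} embeds $\cH^{k+1,k+1}(\cK)=\C$ in $H^{k+2}_x(\Om^{k+1}_Q)$. Also, $I\Om^p_Q$ is a sheaf for $p\leq k$, so Lemma \ref{LemPoint}(1) gives $\cH^{k+1}(I\Om^{k+1}_Q)\neq0$. By \eqref{eqDepthF}, $\Om^{k+2}_Q\simeq I\Om^{k+2}_Q$ has depth at most $k+2$ at $x$. The complex $\Om^p_X$ is a direct sum of copies of the pullbacks of $\Om^{p-e}_Q$ for $0\leq e\leq\dim A$. Together with (H3), this gives
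$$\depth_S(\Om^p_X)=k+2\quad\text{for every }k+1\leq p\leq n-k-1.$$

Finally, the $k+1$ complexes $I\Om^p_Q$ with $k+3\leq p\leq2k+3$ have depth $2k+3\geq k+3$ at $x$, while $I\Om^{k+2}_Q$ has depth $k+2$. So the number of consecutive values of $p$ in Theorem \ref{ThmWindow} cannot be reduced.
\end{ex}

\begin{ex}
Outside the class of local complete intersections, the conditions of Theorem \ref{ThmMain} do not imply pre-$k$-rationality. We use a cone considered in \cite{Bu1}. Let $\pi:Y\to\mathbb P^1\times\mathbb P^1$ be a double cover branched along a smooth curve of type $(2,6)$, let $L=\pi^*\cO(1,1)$, and let $X=\operatorname{Spec}\bigoplus_{m\geq0}H^0(Y,L^m)$. Then
$$\cH^q(I\Om^0_X)=R^qf_*\cO_{\tX}=\bigoplus_{m\geq0}H^q(Y,L^m),\qquad\pi_*L^m=\cO(m,m)\oplus\cO(m-1,m-3).$$
The first sheaf is nonzero for $q=1$ and zero for $q\geq2$. So the normal threefold $X$ does not have rational singularities, but $I\Om^\bullet_X$ is $0$-small along the vertex. The surface $Y$ is a conic bundle over $\mathbb P^1$, so $\tIH{}^*_x=H^2_{\rm prim}(Y)$ has type $(1,1)$. Thus condition (2) of Theorem \ref{ThmMain} holds with $k=0$.

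For any $k$, Theorem \ref{ThmClosed} applies to the product of $\mathbb A^{k+1}$ with the surface $z_1^2+z_2^3+z_3^7=0$. This is a rational homology manifold whose singularities are not rational.
\end{ex}

\begin{rmk}
One question is not settled here. Example \ref{ExQuadric} shows that the bound along $S$ is attained for every $k+1\leq p\leq n-k-1$, and, when $A$ is a point, that the uniform bound at closed points is attained. We do not know whether the bound at closed points is attained by a pre-$k$-rational variety for every triple $(n,k,p)$ with $k+1\leq p\leq n-k-3$. By Proposition \ref{PropNext}, this happens exactly when there is such a variety with $Gr^p_FH^{p+k+2}_x(X,\C)\neq0$ at some point $x$.
\end{rmk}

\end{document}
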